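\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\weakto}{\rightharpoonup}

\title[Symmetric solutions of Choquard equations by convexity]
{Symmetric positive solutions of Choquard equations:\\
a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorems of Maia, Pellacci and Schiera on
positive solutions of Choquard equations whose potential is invariant under
a group of linear isometries. The energy estimate comes from integrating
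Young's inequality, and it requires no decay asymptotics for the limit
problem. One argument covers all subcritical exponents, under the weaker
assumption that the excess of the potential over its limit decays faster
than the Riesz kernel.
\end{abstract}

\maketitle

\section{Introduction}

We look for positive solutions of the Choquard equation
\begin{equation}\label{PV}\tag{$P_V$}
-\Delta u+V(x)u=(I_\alpha*|u|^p)|u|^{p-2}u,\qquad u\in H^1(\R^N).
\end{equation}
Here $N\ge2$, $0<\alpha<N$, and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the
Riesz kernel, with its usual normalizing constant $A_\alpha>0$. As in
\cite{MPS}, the standing assumptions are
\begin{equation}\label{range}
\frac{N-2}{N+\alpha}<\frac1p<\frac N{N+\alpha}
\end{equation}
and
\begin{equation}\label{V1}
V\in C^0(\R^N),\qquad \inf_{\R^N}V>0,\qquad
\lim_{|x|\to\infty}V(x)=V_\infty\in(0,\infty).
\end{equation}
Solutions are understood in the weak sense, that is, as critical points of
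the action
\[
\I_V(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+Vu^2\bigr)
-\frac1{2p}\int_{\R^N}(I_\alpha*|u|^p)|u|^p .
\]

The limit problem
\begin{equation}\label{Pinf}\tag{$P_\infty$}
-\Delta u+V_\infty u=(I_\alpha*|u|^p)|u|^{p-2}u,\qquad u\in H^1(\R^N),
\end{equation}
has a positive radial solution $\omega$ of least action $c_\infty$. This is
due to Lieb \cite{Lieb} in the physical case $N=3$, $\alpha=p=2$, and to
Moroz and Van Schaftingen \cite{MVS} in the whole range \eqref{range}. If
$V\ge V_\infty$ and $V\not\equiv V_\infty$, minimization on the Nehari set
no longer produces a solution of \eqref{PV}, because mass escapes to
infinity. Symmetry makes this escape more expensive. For a closed subgroup
$G$ of $O(N)$, let
\[
\ell(G)=\min\{\#Gx:\ x\in\R^N\setminus\{0\}\}
\]
be the least cardinality of a nonzero orbit. When $V$ is $G$-invariant,
compactness holds among $G$-invariant functions below the level
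$\ell(G)c_\infty$. This was used by Cingolani, Clapp and Secchi \cite{CCS},
who treated in particular the case $\ell(G)=\infty$. For finite $\ell(G)$
the difficulty is to get below that level. Clapp and Salazar \cite{CS} did
so for $p\ge2$, $\ell(G)\ge3$ and potentials exceeding $V_\infty$ by an
exponentially small amount. Maia, Pellacci and Schiera \cite{MPS} reached
$\ell(G)\ge2$ and also $p<2$, in three theorems that correspond to
different asymptotic behaviors of $\omega$.

We prove the following statement, which contains all three.

\begin{theorem}\label{main}
Assume \eqref{range} and \eqref{V1}. Let $G$ be a closed subgroup of $O(N)$
with $2\le\ell(G)<\infty$. If $V$ is $G$-invariant and
\begin{equation}\label{V2}
\limsup_{|x|\to\infty}\,|x|^{N-\alpha}\bigl(V(x)-V_\infty\bigr)\le0,
\end{equation}
then \eqref{PV} has a positive $G$-invariant solution, which has least
action among the nontrivial $G$-invariant solutions.
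\end{theorem}

To make the comparison with \cite{MPS} explicit, set
\[
\mu_G=\inf\bigl\{|x-y|:\ x,y\in Gz,\ x\ne y,\ |z|=1,\ \#Gz=\ell(G)\bigr\}.
\]

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{main} holds if \eqref{V2} is replaced by
either of the following conditions, where $A_0>0$.
\begin{itemize}
\item[(i)] $p<2$ and $V(x)\le V_\infty+A_0(1+|x|)^{-\beta}$, with
$\beta>\frac{N-\alpha}{2-p}$.
\item[(ii)] $V(x)\le V_\infty+A_0(1+|x|)^\sigma
e^{-\beta|x|+c'|x|^{\gamma'}}$, with $\beta\ge\mu_G\sqrt{V_\infty}$,
$\sigma\in\R$, $c'\ge0$ and $\gamma'\in[0,1)$.
\end{itemize}
\end{corollary}

Case (i) is Theorem 1.1 of \cite{MPS}. Case (ii) contains Theorems 1.2 and
1.3 of \cite{MPS}, which in addition require $p>2$, or $p=2$ and
$\alpha\le N-\frac12$, and impose further restrictions when
$\beta=\mu_G\sqrt{V_\infty}$. In the physical case, \eqref{V2} asks only
that $V\le V_\infty+o(1/|x|)$.

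Our test function is the one used in \cite{MPS}: the sum $\chi_R$ of
$\ell(G)$ translates $\omega_i$ of $\omega$, centered on an orbit of radius
$R$. In \cite{MPS} its action is expanded on the scale of the overlap
$\sum_{i\ne j}\int(I_\alpha*\omega_i^p)\omega_i^{p-1}\omega_j$. That calls
for the sharp asymptotics of $\omega$, for a decomposition of
$\R^N\times\R^N$ when $p<2$, and for delicate convolution estimates when
$p=2$. However, the bumps also attract one another through the kernel, and
this lowers the action by an amount of order $R^{\alpha-N}$, which is much
larger than the overlap.

This attraction is well known. The closest use of it is by Ghimenti and Van
Schaftingen \cite[Proposition 2.4]{GVS}, who construct odd solutions of
\eqref{Pinf}, and we take the idea from them; see also \cite{Xia}. They
truncate the bumps and control the errors through the decay of $\omega$. In
the physical case the same attraction is balanced against a potential in the
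multi-bump constructions of \cite{WW,HJX}.

What we add is Lemma \ref{young}, which makes both truncation and expansion
unnecessary. It rests on the tangent line inequality for $s\mapsto s^p$,
which appears in \cite{MPS}, region by region, as Bernoulli's inequality. We
apply it on all of $\R^N$ to the pair $(t^2\chi_R,\omega_i)$ and integrate
against $I_\alpha*\omega_i^p$. The linear terms then add up exactly to the
quadratic part of the action, so the overlap never has to be estimated.
Besides the equation, the energy estimate uses only that $\omega\in H^1$ is
positive and radially nonincreasing.

Section \ref{setting} fixes the variational setting and proves the
compactness statement that we need. Section \ref{existence} contains the
energy estimate and the proofs of Theorem \ref{main} and Corollary
\ref{cor}. No result of \cite{MPS} is used.

\section{Setting of the problem and preliminaries}\label{setting}

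From now on \eqref{range} and \eqref{V1} hold, $V$ is $G$-invariant, and
$\ell=\ell(G)$ satisfies $2\le\ell<\infty$. We write $u_\pm=\max\{\pm u,0\}$
and $B_\rho=B_\rho(0)$. On $H^1=H^1(\R^N)$ we use the scalar products
\[
(u,v)_V=\int_{\R^N}(\nabla u\cdot\nabla v+Vuv),\qquad
(u,v)=\int_{\R^N}(\nabla u\cdot\nabla v+V_\infty uv),
\]
whose norms $\|\cdot\|_V$ and $\|\cdot\|$ are equivalent. The closed
subspace of $G$-invariant functions is denoted by $H^1_G$.

Let $r=\frac{2N}{N+\alpha}>1$. Condition \eqref{range} says that
$2<pr<2^*$, where $2^*=\frac{2N}{N-2}$ (and $2^*=\infty$ if $N=2$). The
Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that
\begin{equation}\label{HLS}
\D(f,h):=\int_{\R^N}(I_\alpha*f)\,h
\qquad\text{satisfies}\qquad
|\D(f,h)|\le C\|f\|_{L^r}\|h\|_{L^r}.
\end{equation}
Hence the functional
\[
J_V(u)=\frac12\|u\|_V^2-\frac1{2p}\D(u_+^p,u_+^p)
\]
is of class $C^1$ on $H^1$, with
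$J_V'(u)\varphi=(u,\varphi)_V-\D(u_+^p,u_+^{p-1}\varphi)$. It agrees with
$\I_V$ on nonnegative functions. Taking $\varphi=u_-$ shows that its
critical points are nonnegative, so they solve \eqref{PV}. The same holds
for \eqref{Pinf} and the functional $J_\infty$ defined with $V_\infty$ in
place of $V$.

All we need to know about the limit problem is the following. It is stated
in \cite{MVS} for $V_\infty=1$, and the general case follows by scaling.

\begin{theorem}[Theorems 1 and 3 in \cite{MVS}]\label{ground}
Problem \eqref{Pinf} has a continuous, positive, radial and radially
nonincreasing solution $\omega$ such that $\|\omega\|\le\|v\|$ for every
nontrivial solution $v$ of \eqref{Pinf}.
\end{theorem}

Its action is $c_\infty=\theta\|\omega\|^2$, where $\theta=\frac{p-1}{2p}$.
Write $\omega(\rho)$ for its value on $|x|=\rho$. By monotonicity,
$\omega(\rho)^2|B_\rho\setminus B_{\rho/2}|\le\int_{|x|\ge\rho/2}\omega^2$,
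and so
\begin{equation}\label{tail}
\omega(\rho)^2=o(\rho^{-N})\qquad\text{as }\rho\to\infty.
\end{equation}

We also use three textbook facts.

\smallskip\noindent
\emph{Mountain pass theorem} (see \cite[Theorem 2.8]{Willem}). Let $J$ be a
$C^1$ functional on a Hilbert space $X$ with $J(0)=0$. Suppose that $J\ge0$
on a closed ball centered at $0$, that $J$ has positive infimum on the
boundary of this ball, and that $J$ is negative somewhere. Let
$c=\inf_\gamma\max_{[0,1]}J\circ\gamma$, the infimum being taken over
continuous paths with $\gamma(0)=0$ and $J(\gamma(1))<0$. Then $c>0$, and
there are $u_n\in X$ with $J(u_n)\to c$ and $J'(u_n)\to0$.

\smallskip\noindent
\emph{Lions' lemma} (\cite[Lemma I.1]{Lions}, \cite[Lemma 1.21]{Willem}). If
$(u_n)$ is bounded in $H^1$ and $\sup_y\int_{B_1(y)}u_n^2\to0$, then
$u_n\to0$ in $L^s$ for $2<s<2^*$.

\smallskip\noindent
\emph{Strong maximum principle} (see \cite[Theorem 8.18]{GT}). If
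$u\in H^1\setminus\{0\}$ is nonnegative and $-\Delta u+Vu\ge0$ weakly, then
$u$ has positive essential infimum on every ball.

\smallskip
The next lemma is a weak form of the compactness property in
\cite[Proposition 3.1]{CCS}. The argument is standard, and we include it for
completeness.

\begin{lemma}\label{compact}
Let $u_n\in H^1_G$ satisfy $J_V(u_n)\to c\in(0,\ell c_\infty)$ and
$J_V'(u_n)\to0$ in $H^{-1}$. Then there is $u\in H^1_G\setminus\{0\}$ with
$J_V'(u)=0$ in $H^{-1}$ and $J_V(u)\le c$.
\end{lemma}

\begin{proof}
We first note that, if $v_n\weakto v$ in $H^1$ and
$\varphi\in C_c^\infty(\R^N)$, then
\begin{equation}\label{weak}
\D\bigl((v_n)_+^p,(v_n)_+^{p-1}\varphi\bigr)\to\D(v_+^p,v_+^{p-1}\varphi).
\end{equation}
Indeed, $v_n\to v$ in $L^{pr}_{\rm loc}$ by Rellich's theorem. So the second
argument of $\D$ converges strongly in $L^r$. The first is bounded in $L^r$
and converges in $L^r_{\rm loc}$, hence weakly in $L^r$. Now \eqref{weak}
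follows from \eqref{HLS}.

Since $\theta\|u_n\|_V^2=J_V(u_n)-\frac1{2p}J_V'(u_n)u_n$, the sequence
$(u_n)$ is bounded, and both $\|u_n\|_V^2$ and $\D((u_n)_+^p,(u_n)_+^p)$
tend to $c/\theta>0$. By \eqref{HLS} and Lions' lemma, along a subsequence
there are $y_n\in\R^N$ and $\delta>0$ with
\begin{equation}\label{mass}
\int_{B_1(y_n)}u_n^2\ge\delta .
\end{equation}

Suppose that $(y_n)$ is unbounded. Along a subsequence, $|y_n|\to\infty$,
$y_n/|y_n|\to e$ and $v_n:=u_n(\cdot+y_n)\weakto v$, where $v\ne0$ by
\eqref{mass}. For $\varphi\in C_c^\infty(\R^N)$ we have
$J_V'(u_n)[\varphi(\cdot-y_n)]\to0$, and $V(\cdot+y_n)\to V_\infty$ locally
uniformly. Thus \eqref{weak} gives $J_\infty'(v)=0$, and
$\|v\|\ge\|\omega\|$ by Theorem \ref{ground}. Choose
$g_1,\dots,g_\ell\in G$ such that the points $g_ie$ are distinct. For fixed
$\rho$ and large $n$ the balls $B_\rho(g_iy_n)$ are pairwise disjoint, so the
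invariance of $u_n$ and $V$ gives
\[
\|u_n\|_V^2\ge\ell\int_{B_\rho}\bigl(|\nabla v_n|^2+V(x+y_n)v_n^2\bigr).
\]
Letting $n\to\infty$ and then $\rho\to\infty$, we obtain
$c\ge\ell\theta\|v\|^2\ge\ell c_\infty$, a contradiction.

So $(y_n)$ is bounded. Along a subsequence $u_n\weakto u\in H^1_G$, and
$u\ne0$ by \eqref{mass}. Finally $J_V'(u)=0$ by \eqref{weak}, and
$J_V(u)=\theta\|u\|_V^2\le c$ by weak lower semicontinuity.
\end{proof}

\section{Existence for all exponents}\label{existence}

Fix an orbit $\{z_1,\dots,z_\ell\}$ of $G$ that consists of exactly $\ell$
unit vectors. For $R>0$ put
\[
\omega_i=\omega(\cdot-Rz_i),\qquad \chi_R=\sum_{i=1}^\ell\omega_i .
\]
Since $\omega$ is radial and $G$ permutes the $z_i$, we have
$\chi_R\in H^1_G$.

\subsection{Asymptotic analysis}

By Young's inequality,
\[
Y(a,b):=a^p-p\,ab^{p-1}+(p-1)b^p\ge0\qquad\text{for all }a,b\ge0 .
\]

\begin{lemma}\label{young}
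For all $R>0$ and $t\ge0$,
\[
J_\infty(t\chi_R)\le\ell c_\infty-\frac1{2p}\sum_{i=1}^\ell
\int_{\R^N}(I_\alpha*\omega_i^p)\,Y(t^2\chi_R,\omega_i).
\]
\end{lemma}

\begin{proof}
Each $\omega_i$ solves \eqref{Pinf}. Testing its equation with $\chi_R$ and
with $\omega_i$, we get
\[
\int_{\R^N}(I_\alpha*\omega_i^p)\,Y(t^2\chi_R,\omega_i)
=t^{2p}\D(\omega_i^p,\chi_R^p)-p\,t^2(\omega_i,\chi_R)+(p-1)\|\omega\|^2 .
\]
Since $\sum_i\omega_i^p\le\chi_R^p$ and $I_\alpha>0$, the sum over $i$ is at
most
\[
t^{2p}\D(\chi_R^p,\chi_R^p)-p\,t^2\|\chi_R\|^2+(p-1)\ell\|\omega\|^2
=2p\bigl(\ell c_\infty-J_\infty(t\chi_R)\bigr).\qedhere
\]
\end{proof}

Next we bound the contribution of the potential.

\begin{lemma}\label{potential}
If \eqref{V2} holds, then
$\int_{\R^N}(V-V_\infty)_+\,\chi_R^2=o(R^{\alpha-N})$ as $R\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{V1} and \eqref{V2}, the function $|x|^{N-\alpha}(V-V_\infty)_+$ is
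bounded and tends to $0$ at infinity. On $B_{R/2}$ we have
$\omega_i\le\omega(R/2)$. Splitting the integral at $|x|=R/2$ and using
\eqref{tail}, we find
\[
\int_{\R^N}(V-V_\infty)_+\,\omega_i^2
\le C\,\omega(R/2)^2\int_{B_{R/2}}|x|^{\alpha-N}\,dx
+o(R^{\alpha-N})\int_{\R^N}\omega^2=o(R^{\alpha-N}).
\]
It remains to note that $\chi_R^2\le\ell\sum_i\omega_i^2$.
\end{proof}

A single unit ball in Lemma \ref{young} outweighs this contribution.

\begin{proposition}\label{strict}
If \eqref{V2} holds, then $\sup_{t\ge0}J_V(t\chi_R)<\ell c_\infty$ for all
large $R$.
\end{proposition}

\begin{proof}
The norms $\|\chi_R\|_V$ are bounded. So there is $t_0>0$, independent of
$R$, such that
$J_V(t\chi_R)\le\frac12t^2\|\chi_R\|_V^2\le c_\infty<\ell c_\infty$ for
$0\le t\le t_0$.

Let now $t\ge t_0$, and let $m=\omega(1)>0$. For $x\in B_1(Rz_2)$ and large
$R$,
\[
a:=t^2\chi_R(x)\ge t^2m\ge t_0^2m,\qquad
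b:=\omega_1(x)\le\omega\bigl(R|z_1-z_2|-1\bigr).
\]
The last quantity tends to $0$. Hence, for $R$ large independently of $t$ and
$x$, we have $pb^{p-1}\le\frac12a^{p-1}$, and therefore
\[
Y(a,b)\ge\tfrac12a^p\ge\tfrac12m^p\,t_0^{2p-2}\,t^2 .
\]
Moreover $\omega_1\ge m$ on $B_1(Rz_1)$, and every point of that ball is
within distance $2R+2$ of $x$. Thus
\[
(I_\alpha*\omega_1^p)(x)\ge A_\alpha\,m^p\,|B_1|\,(2R+2)^{\alpha-N}.
\]
As $Y\ge0$, in Lemma \ref{young} we may keep only the term $i=1$ and
integrate only over $B_1(Rz_2)$. This gives
$J_\infty(t\chi_R)\le\ell c_\infty-\kappa t^2R^{\alpha-N}$, with $\kappa>0$
independent of $t$ and $R$. By Lemma \ref{potential}, for large $R$ and all
$t\ge t_0$,
\[
J_V(t\chi_R)\le J_\infty(t\chi_R)+\frac{t^2}2\int_{\R^N}(V-V_\infty)_+\,\chi_R^2
\le\ell c_\infty-\frac\kappa2\,t_0^2\,R^{\alpha-N}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

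\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{HLS} and the Sobolev inequality,
$J_V(u)\ge\frac12\|u\|_V^2-C\|u\|_V^{2p}$. Also, $J_V(tw)\to-\infty$ as
$t\to\infty$ whenever $w\ge0$ and $w\ne0$. The mountain pass theorem in
$H^1_G$ therefore gives a level $c$ with
\begin{equation}\label{level}
0<c\le\sup_{t\ge0}J_V(tw)\qquad
\text{for every nonnegative }w\in H^1_G\setminus\{0\},
\end{equation}
and a sequence $u_n\in H^1_G$ with $J_V(u_n)\to c$ and $J_V'(u_n)\to0$ in the
dual of $H^1_G$. The maps $u\mapsto u\circ g$, $g\in G$, preserve both
$(\cdot,\cdot)_V$ and $J_V$, so the gradient of $J_V$ at $u_n$ with respect
to $(\cdot,\cdot)_V$ lies in $H^1_G$. Hence $J_V'(u_n)\to0$ in $H^{-1}$.

By \eqref{level} and Proposition \ref{strict}, $c<\ell c_\infty$. Lemma
\ref{compact} now yields a critical point $u\in H^1_G\setminus\{0\}$ with
$J_V(u)\le c$. It is a nonnegative solution of \eqref{PV}, and it is positive
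by the strong maximum principle.

Finally, let $w$ be any nontrivial $G$-invariant solution. Then
$\|w\|_V^2=\D(|w|^p,|w|^p)$, so $t\mapsto J_V(t|w|)$ attains its maximum on
$[0,\infty)$ at $t=1$. By \eqref{level},
$\I_V(u)\le c\le J_V(|w|)=\I_V(w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check \eqref{V2}. In case (i) we have $1<p<2$, so
$\beta>\frac{N-\alpha}{2-p}>N-\alpha$.

In case (ii), since $\gamma'<1$, it is enough to verify the known fact that
$\mu_G>0$. Otherwise there are unit vectors $x_n\to x$ with $\#Gx_n=\ell$,
such that the least distance between distinct points of $Gx_n$ tends to $0$.
Choose $g_1,\dots,g_\ell\in G$ with the points $g_ix$ distinct. For large $n$
the $\ell$ points $g_ix_n$ have mutual distances bounded away from $0$. They
then make up all of $Gx_n$, which is a contradiction.
\end{proof}

\end{document}
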